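\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TM}{Teichm\"uller}

\title{Recognizing a totally geodesic subvariety of moduli space from its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benirschke--Dozier--Rached and Arana-Herrera--Wright proved that a \TM\ totally geodesic subvariety of $\M_{g,n}$ has totally geodesic Deligne--Mumford boundary. We prove a converse. A noncompact subvariety of dimension at least three is totally geodesic if and only if its boundary is totally geodesic and, on the normalized closure, each node persists along a locally irreducible divisor. It is enough to check this on one connected component of the boundary. Examples in every dimension show that the irreducibility condition cannot be dropped.
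\end{abstract}

\section{Introduction}

This paper shows that the boundary of a subvariety of moduli space detects whether the subvariety is totally geodesic. We assume nothing about the interior, not even that it contains one \TM\ disc. The proofs combine Strebel differentials, the $GL^+(2,\R)$-action, and a positivity property of the Deligne--Mumford boundary.

\subsection{Main results}

Each boundary stratum $\Delta_\Gamma$ of $\Mb_{g,n}$ is a finite quotient of a product of moduli spaces. A \emph{geodesic} in a product of \TM\ spaces is a tuple of \TM\ geodesics with arbitrary constant speeds. An irreducible subvariety is \emph{totally geodesic} if its lifts contain the complete geodesic through any two of their points. Our starting point is the following theorem.

\begin{thm}[\cite{BDR}; see also \cite{AW}]\label{thm:BDR}
If $N\subset\M_{g,n}$ is totally geodesic, then so is every irreducible component of every intersection $\partial N\cap\Delta_\Gamma$.
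\end{thm}

Let $N\subset \M_{g,n}$ be any irreducible subvariety. Write $\N$ for the normalization of its closure, viewed as an orbifold, and $\partial\N$ for the preimage of the boundary. The \emph{strata} of $\N$ are the irreducible components of the preimages of the $\Delta_\Gamma$. A point $y\in\partial\N$ has a stable curve $X_y$ and an orbifold chart $\N_y$. Each node $i$ of $X_y$ has a smoothing parameter $t_i$, which is a holomorphic function on $\N_y$.

\begin{defn}
We say $N$ is \emph{tame} at $y$ if, for every node $i$, the germ $\{t_i=0\}\subset\N_y$ is irreducible. We say $N$ is tame if this holds at all $y\in\partial \N$.
\end{defn}

For instance, $N$ is tame at $y$ if $\N_y$ is smooth and each $t_i$ is a power of a coordinate. The definition itself allows $\N_y$ to be singular.

\begin{thm}\label{thm:main}
Let $N\subset\M_{g,n}$ be an irreducible subvariety of dimension $d\ge3$. The following are equivalent.
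\begin{enumerate}[(1)]
\item $N$ is totally geodesic.
\item $N$ is noncompact and tame, and every irreducible component of every $\partial N\cap\Delta_\Gamma$ is totally geodesic.
\item $\partial\N$ has a connected component $B$ such that $N$ is tame along $B$ and the $(d-1)$-dimensional strata in $B$ have totally geodesic images.
\end{enumerate}
\end{thm}

The new implication is $(3)\Rightarrow(1)$. Without tameness it fails, even when the boundary is as simple as possible.

\begin{example}\label{ex:unit}
For every $d\ge2$ there is a noncompact $d$-dimensional $N\subset\M_{0,d+4}$ that is not totally geodesic, although each nonempty $\partial N\cap\Delta_\Gamma$ is all of $\Delta_\Gamma$.

Along each boundary divisor some cross-ratio vanishes. So a generic product $F$ of integer powers of cross-ratios has nonzero order along every boundary divisor. Let $N$ be an irreducible component of a level set $F=c$. It is affine, hence noncompact. Near a boundary point, $F$ is a unit times $\prod t_i^{b_i}$ with all $b_i\ne0$. Hence $\partial N$ lies in the union of the sets $\{t_i=t_j=0\}$ with $b_i>0>b_j$. Both $\partial N$ and these sets have pure dimension $d-1$, so $\partial N$ is a union of closed strata. There are infinitely many such $N$, and only finitely many are totally geodesic \cite{W20}.
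\end{example}

\begin{rmk}
The theorem is false for $d=1$, since every noncompact curve satisfies (2). We do not know whether it holds for $d=2$.
\end{rmk}

\subsection{Context}

Arana-Herrera and Wright \cite{AW} strengthened Theorem~\ref{thm:BDR} by showing that the boundary loci of a lift of $N$ are smooth and irreducible. Jia \cite{Jia} proved that totally geodesic subvarieties of dimension at least three are covering constructions. Apisa and Jia \cite{AJ} completed the classification in dimension two, which includes the surfaces of \cite{MMW,EMMW}. All these results assume that $N$ is totally geodesic. A criterion in the other direction was given by Hu, Li, Zhang and Zuo \cite{HLZZ}; it asks for a splitting of the logarithmic cotangent map over all of $N$. We know of no earlier criterion that involves only the boundary.

We use Jia's theorem, but not the classification of surfaces. The use of multitwists to produce Strebel differentials comes from \cite{MM} and \cite[\S2]{AW}. The Fourier argument in Proposition~\ref{prop:surface} is the one in \cite[\S2.3]{Jia}. That proof also finds a reflection in a finite monodromy group; see \cite{RG} for the role of reflection groups in this subject. Our last step is modeled on Zariski's lemma on intersection matrices.

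\subsection{Idea of the proof of Theorem~\ref{thm:main}}

At a zero-dimensional stratum, the nodes fall into $d$ classes that can be smoothed independently. Smoothing two adjacent classes gives a totally geodesic surface, and with it a pencil of Strebel differentials. When three classes meet one component of the stable curve, the three pencils force that component to be a cover of a pair of pants. We assemble such covers into a covering construction $N'$ that agrees with $N$ to leading order at one boundary point.

This agreement spreads over all of $B$. If $N\ne N'$, the leading term of their difference is a nonzero section of the normal bundle of $N'$, twisted by a negative multiple of the boundary. An intersection number shows that no such section exists.

\subsection{Outline of the paper}

Section~\ref{sec:charts} collects background. Section~\ref{sec:corners} describes totally geodesic subvarieties near their deepest boundary points. Section~\ref{sec:orders} relates the orders of differentials at different nodes of a class, and Section~\ref{sec:three} treats three classes at once. We construct $N'$ in Section~\ref{sec:model} and prove $N=N'$ in Section~\ref{sec:rigid}.

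\section{Boundary charts and covering constructions}\label{sec:charts}

We pass freely to finite covers on which components and nodes are labeled. The two preimages of a node in the normalized curve are its \emph{half-nodes}. On a stratum where a node persists, we regard its half-nodes as marked points. We write $\psi_x$ for the cotangent line at a marked point $x$.

\subsection{Totally geodesic subvarieties}

We use the following known results.

\begin{enumerate}[(T1)]
\item A lift of a totally geodesic subvariety of a product is a product of points and \emph{simple} submanifolds. A submanifold is simple if it projects isometrically onto a totally geodesic submanifold of each factor \cite[\S4]{AW}. We also call a subvariety simple if exactly one of these pieces has positive dimension. Its \emph{factors} are then the components of the curve that move.

\item Let $Z\subset\M_{g,n}$ be totally geodesic, with lift $L$. The quadratic differentials whose \TM\ discs lie in $L$ form a holomorphic vector bundle $QL$, isometrically identified with $T^*L$ \cite{BS}, \cite[\S2.1]{Jia}. The largest stratum of its image $QZ$ is linear in period coordinates, of dimension $2\dim Z$. Its unit area locus carries a finite ergodic $SL(2,\R)$-invariant measure of full support \cite{W20,EMM}. For simple $Z$, the identification with $T^*Z$ matches the bundles of the different factors, preserving area and the $GL^+(2,\R)$-action.

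\item The core curves of cylinders on elements of $QL$ fall into equivalence classes. If one curve of a class is a cylinder on $q\in QL$, then all of them are parallel cylinders on $q$. Their ratios of circumferences and of moduli do not depend on $q$, and the latter are rational \cite[Corollary 2.2]{AW}. The cylinders of one class can be sheared and stretched together inside $QL$ \cite{W15}, and the corresponding multitwist preserves $L$ \cite[Lemma 2.6]{AW}.

\item A \emph{covering construction} is the locus obtained by varying $(X_0,P_0)$ in a branched cover $\pi:X\to X_0$ for which $\pi^{-1}(P_0)$ is the union of the marked points and the ramification points. It is totally geodesic, and its differentials are the pullbacks from $(X_0,P_0)$. Every totally geodesic $Z\subset \M_{g,n}$ with $\dim Z\geq3$ is a covering construction \cite[Theorem 1.1]{Jia}.
\end{enumerate}

We always replace a base of type $(1,2)$ or $(2,0)$ by its hyperelliptic quotient. In dimension at least two, biholomorphisms between the remaining \TM\ spaces come from homeomorphisms \cite{Ro,EK}. So if a simple $Z$ of dimension at least two is a covering construction in each factor, then all factors cover a common base. We then call $Z$ a covering construction too.

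A totally geodesic subvariety of positive dimension is noncompact, because every quadratic differential has a cylinder \cite{Ma}.

\subsection{Framed curves}

Let $K$ be the Kuranishi space of a stable curve, with coordinates $(s,t)$, where $t=(t_i)$ smooths the nodes. Let $Y$ be a normal germ with a finite map to $K$. We disregard nodes that persist on all of $Y$.

\begin{defn}
The germ $Y$ is \emph{monomial} if the nodes can be partitioned into \emph{classes} $b=1,\dots,c$ such that
\[
t_i=u_i\tau_b^{m_i}\qquad(i\in b)
\]
and $\{\tau_1=\dots=\tau_c=0\}$ has pure codimension $c$. Here the $u_i$ are units, the $\tau_b$ are holomorphic, and the \emph{weights} $m_i$ are positive integers with greatest common divisor one in each class. If $c=\dim Y$, we call the base point a \emph{corner}.
\end{defn}

Such a germ maps to the manifold $W$ of triples $(s,\tau,u)$, taken modulo the rescalings $(\tau_b,u_i)\mapsto(\zeta_b^{-1}\tau_b,\zeta_b^{m_i}u_i)$. This manifold does not depend on the coordinates, and $W\to K$ identifies the logarithmic cotangent bundles.

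The \emph{framed curve} of the base point consists of its stable curve, classes, weights, and image in $W$. The \emph{framing} of a class is the vector $(u_i)$ modulo rescaling. For nodes $i=\{x,x'\}$ and $j=\{v,v'\}$ in one class, it gives an isomorphism
\begin{equation}\label{eq:frame}
(\psi_x\otimes\psi_{x'})^{m_j}\cong(\psi_v\otimes\psi_{v'})^{m_i}
\end{equation}
over the locus where the class persists.

A component of the stable curve \emph{meets} a class if it carries one of its half-nodes. Two classes are \emph{adjacent} if some component meets both.

\subsection{Covering constructions at the boundary}

Let $N'$ be a covering construction whose base has dimension at least two. Its boundary points are the stable models of admissible covers $\hat X\to X_0$ \cite{HM,ACV}, in which every preimage of $P_0$ is marked or ramified. Its strata are products of covering constructions.

To smooth a node of $X_0$ with parameter $t$, one smooths each node above it, of ramification index $e_i$, with a parameter satisfying
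\begin{equation}\label{eq:adm}
\hat t_i^{\,e_i}=t .
\end{equation}
Here the coordinates upstairs are $e_i$-th roots of those downstairs. The roots of unity in \eqref{eq:adm} can be chosen freely, and every such smoothing lies in a covering construction.

Call a component of $X_0$ \emph{terminal} if it is a sphere with one node and two marked points.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(a)]
\item The unstable components of $\hat X$ are spheres with two nodes that map to terminal components by $z^e+z^{-e}$.
\item The normalized closure $\N'$ is monomial, with one class for each node of $X_0$. Each chart embeds in $W$, transversely to the boundary strata. In particular $N'$ is tame.
\item The logarithmic conormal bundle $\nu^\vee$ of $\N'$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider quadratic differentials with at most double poles at nodes and simple poles at marked points. These pull back from $X_0$ to $\hat X$. A terminal component has a one-dimensional space of them, and any other stable component with a node has a larger space. An unstable component has none unless it is a sphere with two nodes, and then the space has dimension one. Riemann--Hurwitz now gives (a).

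The normalized deformation space of the cover is smooth. For each base node it has a coordinate $\tau$ with $t=\tau^e$, where $e=\operatorname{lcm}(e_i)$. A node of the stable model has parameter of order $e/e_i$ in $\tau$, or $2e/e_i$ if it comes from a contracted sphere. If these orders have a common factor, it is $2$. In that case $\tau\mapsto-\tau$ does not change the stable model, as one sees by applying $z\mapsto -z$ on the spheres with $e/e_i$ odd. We then use $\tau^2$ as the coordinate.

The map on logarithmic cotangent spaces is the trace of quadratic differentials, and pullback splits it. So it is surjective, which proves (b). It also follows that, on a finite cover, $\nu^\vee$ is a direct summand of the logarithmic cotangent bundle of $\Mb_{g,n}$. That bundle is the pushforward of $\omega^{\otimes2}(\sum p_i)$ from the universal curve, and it is nef by \cite[Proposition 4.7]{Ko}.
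\end{proof}

\section{Corners of totally geodesic subvarieties}\label{sec:corners}

We recall two facts from \cite[\S\S20--23]{St}.

First, fix a multicurve on $X$ and positive numbers $m=(m_i)$. Up to scale there is a unique Strebel differential $q_m(X)$ with these core curves and with moduli proportional to $m$. It depends continuously on $(X,m)$. If $r_i$ are its circumferences, its cylinders maximize $\sum r_i^2\operatorname{mod}(A_i)$ among disjoint annuli in the same homotopy classes. For integral $m$, the multitwist $T_m$ acts as a parabolic on the disc of $q_m(X)$.

Second, prescribe circumferences $r_x$ at some marked points of a curve. There is a unique Strebel differential with double poles of these circumferences whose domains are punctured discs. Its discs uniquely maximize $\sum r_x^2\rho_x$, where $\rho_x$ is the logarithm of the conformal radius. Each disc has a \emph{canonical coordinate} $w_x$, with values in the unit disc and unique up to rotation.

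If $X$ is close to a nodal curve and we use its short curves, the cylinders of $q_m(X)$ have large moduli. Their middle circles then lie deep in the thin part. So stretching or shearing along these circles keeps us close to that nodal curve.

\begin{lemma}\label{lem:mono}
The normalized closure of a totally geodesic subvariety $Z$ of a product is monomial at every point.
\end{lemma}

\begin{proof}
By (T1) we may assume $Z$ is simple. Suppose first that it has one factor, and let $L$ be a lift. An arc approaching the given point has orders $m=(\operatorname{ord}t_i)$, and its monodromy $T_m$ preserves $L$. For $X\in L$, the disc through $X$ and $T_mX$ is that of $q_m(X)$. Hence $q_m(X)\in QL$.

By (T3), the vanishing curves form a union of equivalence classes, and within each class the ratios $m_i:m_j$ do not depend on the arc. So $t_i^{m_j}/t_j^{m_i}$ has order zero along every arc, and it is a unit by normality. Taking primitive weights and a suitable monomial in the $t_i$ gives $\tau_b$.

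Let $\Lambda$ be a component of $\{\tau=0\}$, and take $X$ near a generic point of $\Lambda$. Stretching and shearing the classes of $q_m(X)$ separately gives a polydisc, centered at a generic point of $\Lambda$, on which the classes are pinched independently. Pinching them one at a time gives a strictly decreasing chain of $c$ proper irreducible subvarieties, all containing $\Lambda$. So $\Lambda$ has codimension $c$.

Now allow several factors. Each boundary divisor pinches exactly one class in each factor. A multitwist preserving $L$ is determined by its part in any one factor, because $L$ projects injectively. So two divisors that pinch the same class in one factor have proportional order vectors. This matches up the classes of the different factors.
\end{proof}

At a corner, each class of a simple piece of $Z$ meets all its factors. So the simple pieces correspond to the connected components of the adjacency graph.

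\begin{lemma}\label{lem:corner}
Let $Z$ be simple of dimension $c$, and let $y$ be a corner. There are numbers $r_i>0$ with the following properties. For $a\in\R_{>0}^c$, let $q(a)$ be the Strebel differential on the moving part of $X_y$ with circumference $a_br_i$ at both half-nodes of each $i\in b$.
\begin{enumerate}[(a)]
\item After suitable rotations of the canonical coordinates, the plumbings $w_xw_{x'}=\tau_b^{m_i}$ form a polydisc in the branch of $Z$ at $y$. On each smooth surface of the polydisc, $q(a)$ glues to an element of $QZ$. As $a$ ranges over an open set, these elements lie in no proper analytic subset of $QZ$.
\item We have $q(a)=\sum_b a_b^2q_b$, where $q_b$ is nonzero exactly on the components meeting $b$. Plumbing the class $b$ alone, using $q_b$, gives a \TM\ disc in the stratum where the other classes persist.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\in\R^c_{>0}$, let $q_\mu(X)$ be the tuple of Strebel differentials with moduli proportional to $(\mu_bm_i)$ and equal areas. It lies in $QZ$. For integral $\mu$ this follows as above, and in general it follows by continuity. The moduli are $M(\mu)\mu_bm_i$, with the same $M$ in every factor, because the multitwist moves each factor the same distance.

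Write $A_b^j=\sum m_i(\text{circumference of }i)^2$, summed over the nodes of class $b$ in factor $j$. By the extremal property, $(A^j_b)_b$ is normal to a supporting hyperplane of the hypersurface $\{M(\mu)\mu\}$. It varies continuously with $\mu$, so the hypersurface is $C^1$ and the normal direction is unique. As the areas are equal, $A_b^j$ does not depend on $j$. Together with (T3), this shows that the circumferences have the form $a_br_i$ with $r_i$ fixed.

For $X$ near $y$, stretching all cylinders of $q_\mu(X)$ leads to $y$. So $X$ is a plumbing of $X_y$ in the canonical coordinates of some $q(a)$. The plumbing parameters represent the framing of $y$, so after rotations they have the form $\tau_b^{m_i}$.

The map $(X,[\mu])\mapsto([a],\tau)$ is continuous and locally injective between real manifolds of dimension $3c-1$. Its image is therefore open. For each $a$ that occurs, the polydisc meets the branch in an open set, and so lies in it. The set of $a$ whose polydisc lies in the branch is thus nonempty and open. It is closed by continuity, so it is everything.

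The $c$ circumferences are holomorphic functions on $QZ$ near these differentials. On each polydisc they take a constant real value, and these values fill an open subset of $\R^c$. So an analytic set containing the polydiscs has dimension $2c$. This proves (a).

Each polydisc maps finitely onto a neighborhood of $y$. Hence any finite set of the $q(a)$ is a limit of differentials lying in a single fiber $Q_XZ$. The $q(a)$ therefore span a space of dimension at most $c$. Comparing the double poles gives $q(a)=\sum a_b^2q_b$. On a component that does not meet $b$, the differential $q(a)$ is independent of $a_b$, so $q_b=0$ there. Finally, set $\tau_{b'}=0$ and let $a_{b'}\to0$ for all $b'\neq b$. This gives the disc in (b).
\end{proof}

\begin{lemma}\label{lem:unique}
Two totally geodesic subvarieties with the same framed corner have the same branch there.
\end{lemma}

\begin{proof}
The adjacency graphs agree, so we may assume both are simple. Choose circumference vectors $r,r'$ as in Lemma~\ref{lem:corner}, scaled so that $\sum_{i\in b}m_ir_i^2=\sum_{i\in b}m_ir_i'^2$ for every class $b$. Let $\rho_i$ and $\rho_i'$ be the corresponding sums of logarithmic conformal radii at the two half-nodes of $i$. Equality of the framings gives $\rho_i-\rho_i'=c_bm_i$ for some constants $c_b$. By the extremal property,
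\[
0\le\sum r_i^2(\rho_i-\rho'_i)=\sum r_i'^2(\rho_i-\rho'_i)\le0 .
\]
So the two Strebel differentials have the same discs. Since the framings agree, they give the same polydisc.
\end{proof}

\begin{lemma}\label{lem:strata}
Every stratum in the normalized closure of a totally geodesic subvariety of a product has totally geodesic image, and has a corner in its closure.
\end{lemma}

\begin{proof}
It suffices to treat simple subvarieties. In dimension at least three they are covering constructions, and in dimension one there is nothing to prove. A boundary curve of a surface is noncompact, by Theorem~\ref{thm:BDR} applied to one factor. So it passes through a corner, where Lemma~\ref{lem:corner}(b) shows that it is totally geodesic. Corners exist by noncompactness and induction on dimension.
\end{proof}

\emph{From now on, $N$ and $B$ satisfy condition (3) of Theorem~\ref{thm:main}.} By Lemma~\ref{lem:strata}, all strata in $B$ are totally geodesic, meaning that their images are.

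\begin{lemma}\label{lem:Nmono}
$\N$ is monomial at every point $y\in B$, and each divisor $D_b=\{\tau_b=0\}\subset \N_y$ is irreducible.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_c$ be the local irreducible components of the boundary. By tameness, each $t_i$ vanishes on exactly one of them. This defines the classes and the functions $\tau_b$.

The normalization of $D_1$ is monomial by Lemma~\ref{lem:mono}, and each class $b\ne1$ lies in a single class of $D_1$. It remains to show that two classes, say $2$ and $3$, never lie in the same class of $D_1$. They do so exactly when $D_1\cap D_2\cap D_3$ has a component $Y$ of codimension two. This condition is symmetric in the three indices, and it implies $D_1\cap D_2=D_1\cap D_3=D_2\cap D_3$.

Suppose such a $Y$ exists. Its stratum has dimension $d-2>0$, so it is noncompact. Moving $y$ along its closure, we may assume that a fourth divisor $D_4$ meets $Y$ without containing it. Then $D_4\cap Y$ has codimension two in $D_4$. So two of the classes $1,2,3$, say $1$ and $2$, lie in the same class of $D_4$. This gives $D_1\cap D_4=D_1\cap D_2\supset Y$, a contradiction.
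\end{proof}

\section{Orders of vanishing at a node}\label{sec:orders}

Let $Z\subset B$ be a simple stratum, and let $\gamma$ be a class that persists on $Z$. Let $x$ be a half-node on a moving component, and let $k_x\ge-1$ be the order at $x$ of a generic element of $QZ$. Put
\[
\theta_x(Z)=\frac1{k_x+2}.
\]
The coefficient of order $k_x$ is a fiberwise linear map $\ell_x:QZ\to\psi_x^{k_x+2}$. Let $H_x$ be its zero divisor. For half-nodes on constant components, put $\theta_x(Z)=0$.

\begin{lemma}\label{lem:theta}
The number $(\theta_x+\theta_{x'})/m_i$ and the divisor $(\theta_xH_x+\theta_{x'}H_{x'})/m_i$ are the same for all nodes $i=\{x,x'\}$ of $\gamma$.
\end{lemma}

\begin{proof}
Take two nodes $i=\{x,x'\}$ and $j=\{v,v'\}$ of $\gamma$. By \eqref{eq:frame}, the expression
\[
F=\bigl|\ell_x^{\theta_x}\ell_{x'}^{\theta_{x'}}\bigr|^{1/m_i}\Big/\bigl|\ell_v^{\theta_v}\ell_{v'}^{\theta_{v'}}\bigr|^{1/m_j}
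\]
is a positive function on the largest stratum of $QZ$. (At a half-node on a constant component, we use a fixed trivialization of $\psi$.) The function $\log F$ is pluriharmonic, and $F$ is homogeneous of degree
\[
\epsilon=(\theta_x+\theta_{x'})/m_i-(\theta_v+\theta_{v'})/m_j .
\]
We must show that $\epsilon=0$ and that $F$ is constant.

Give $\psi_x$ the norm in which the canonical coordinate of the hyperbolic cusp at $x$ has unit differential. This norm is continuous on the compactified moduli space \cite{Wo}. Since \eqref{eq:frame} extends over the closure of $Z$, it changes norms by bounded factors. For $q$ of unit area we have
\[
C^{-1}\operatorname{sys}(q)^2\le\|\ell_x(q)\|\le C,
\]
where $\operatorname{sys}$ is the length of the shortest saddle connection. The upper bound is the Cauchy estimate in a standard cusp neighborhood. The lower bound is the Schwarz lemma, applied to the embedded flat disc of radius $\operatorname{sys}(q)/2$ about $x$.

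For an affine invariant measure, the set $\{\operatorname{sys}<\eta\}$ has measure $O(\eta^2)$ \cite{Ve,EM}. So the function $u=\log F-\epsilon\log(\text{area})$ is square integrable for the measure in (T2).

Along a \TM\ disc, the differentials with periods $\operatorname{Re}+\tau\operatorname{Im}$ vary holomorphically in $\tau$ and have area proportional to $\operatorname{Im}\tau$. The mean value property therefore gives
\[
\frac1{2\pi}\int_0^{2\pi} u(g_tr_\vartheta q)\,d\vartheta=u(q)+\epsilon c_t ,
\]
where $g_t$ is the geodesic flow, $r_\vartheta$ is rotation, and $c_t\ne0$ for $t\neq0$. Integrating over $q$ gives $\epsilon=0$. Expanding the square then gives $\iint|u(g_tr_\vartheta q)-u(q)|^2=0$. By ergodicity and continuity, $u$ is constant.
\end{proof}

\begin{cor}\label{cor:two}
Suppose $Z$ is a covering construction of dimension at least two. The half-nodes of $\gamma$ on moving components lie over one or two marked points of the base. If there are two, then every node of $\gamma$ has one half-node over each, and the ratio of their ramification indices does not depend on the node.
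\end{cor}

\begin{proof}
Here $1/\theta_x$ is the ramification index at $x$, and $H_x$ consists of the differentials with no pole at $\pi(x)$. By Riemann--Roch, distinct marked points give distinct hyperplanes, since the base is not of type $(1,2)$.
\end{proof}

\section{Three classes at a corner}\label{sec:three}

Fix a corner $y\in B$. Write $C_b$ for a stratum through $y$ on which exactly the class $b$ is smoothed, and $S_{bb'}$ for one on which exactly $b$ and $b'$ are smoothed. Their images are unique by Lemma~\ref{lem:unique}. If $b$ and $b'$ are adjacent, then $S_{bb'}$ is simple. By Lemma~\ref{lem:corner}(b), the differential $q_b$ is determined by $C_b$, up to a positive scalar on each component.

We will use the transform
\begin{equation}\label{eq:abel}
s\longmapsto\int_{z_0}^\lambda s(z)\sqrt{\lambda-z}\,dz .
\end{equation}
For $\nu>-1$ it sends $(z-z_0)^\nu$ to a nonzero multiple of $(\lambda-z_0)^{\nu+3/2}$. So it is injective on Puiseux series with such exponents.

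\begin{lemma}\label{lem:belyi}
Suppose a component $Y$ meets the classes $1$ and $2$, and also carries a marked point or a half-node of another class. Then there is a map $f:Y\to\mathbb P^1$, branched only over $0,1,\infty$, such that up to positive constants
\[
q_1=-\frac{(df/f)^2}{1-f},\qquad q_2=-fq_1 .
\]
The fibers over $0$ and $\infty$ are the half-nodes of the classes $1$ and $2$. All other marked points and half-nodes lie over $1$.
\end{lemma}

\begin{proof}
Put $h=q_2/q_1$ and $q_\lambda=q_2-\lambda q_1=(h-\lambda)q_1$. For $\lambda<0$, this is $q(a)$ with $a=(\sqrt{-\lambda},1)$.

For generic $a$, the plumbed differentials lie in the largest stratum of $QS_{12}$, which is linear of dimension four. The two twist deformations are tangent to this stratum and preserve all horizontal saddle connections. So the lengths of these saddle connections are locally linear functions of $(a_1,a_2)$. The complement of the double poles in $Y$ retracts onto the critical graph. By analytic continuation, every relative period of $\sqrt{q_\lambda}$ on $Y$ therefore has the form $\alpha+\beta\sqrt\lambda$.

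Call a point of $Y$ \emph{special} if it is a marked point, a half-node of another class, or a common zero of $q_1$ and $q_2$. Take a special point, and let $z_0$ be the value of $h$ there. By symmetry we may assume $z_0\ne\infty$. Near the point write $\sqrt{q_1}=s(z)\,dz$ with $z=h$. The exponents of $s$ exceed $-1$.

Up to a constant, \eqref{eq:abel} is the period from the special point to a nearby zero of $q_\lambda$. It is nonzero and is $o(|\lambda-z_0|^{1/2})$. This rules out $z_0=0$, and shows that the period is a multiple of $\sqrt\lambda-\sqrt{z_0}$. Now
\[
\int_{z_0}^\lambda\frac{\sqrt{\lambda-z}}{z\sqrt{z-z_0}}\,dz=\pi\Bigl(\sqrt{\lambda/z_0}-1\Bigr).
\]
By injectivity, $q_1$ is a multiple of $(dh/h)^2/(h-z_0)$. This identity holds on all of $Y$ and determines $z_0$. So every special point lies over $z_0$. A critical point of $h$ not over $0$, $z_0$ or $\infty$ would be a common zero, hence special. Take $f=h/z_0$. The constants are positive because the double poles are of Strebel type.
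\end{proof}

Call a component \emph{triple} if it meets three given classes $1,2,3$.

\begin{lemma}\label{lem:triple}
On a triple component, $f^{-1}(1)$ is exactly the set of half-nodes of class $3$. The maps given by the three pairs of classes differ by automorphisms of $\mathbb P^1$.
\end{lemma}

\begin{proof}
Scale each $q_b$ so that its circumferences on the component sum to $2\pi$. Let $f_{bb'}$ be the map for the pair $(b,b')$, and put $\omega_{bb'}=d\log f_{bb'}/\deg f_{bb'}$. Lemma~\ref{lem:belyi} gives $f_{bb'}=-q_{b'}/q_b$ and $q_b+q_{b'}=-\omega_{bb'}^2$.

The form $\omega_{12}+\omega_{23}+\omega_{31}$ has no poles and has imaginary periods, so it vanishes. Solving for the $q_b$ gives
\[
q_1=\omega_{12}\omega_{31},\qquad q_2=\omega_{12}\omega_{23},\qquad q_3=\omega_{23}\omega_{31}.
\]
Hence $f_{13}=f_{12}/(f_{12}-1)$. The poles of $f_{13}$ are the half-nodes of class $3$.
\end{proof}

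Call the pair $\{1,2\}$ \emph{pure} if every component meeting both $1$ and $2$ is triple.

\begin{lemma}\label{lem:pure}
Suppose there is a triple component. Then every node of the three classes has a half-node on a triple component. If $\{1,2\}$ is not pure, then every node of class $1$ or $2$ has its other half-node on a component that meets $1$ and $2$ but not $3$. In that case $\{1,3\}$ and $\{2,3\}$ are pure.
\end{lemma}

\begin{proof}
Let $x$ be a half-node of class $1$. By Lemma~\ref{lem:corner}, the numbers $\theta_x(C_2)$, $\theta_x(C_3)$ and $\theta_x(S_{23})$ are computed from the orders at $x$ of $q_2$, of $q_3$, and of a generic combination. On a triple component these three orders agree, by Lemma~\ref{lem:triple}. So
\[
\theta_x(C_2)+\theta_x(C_3)-\theta_x(S_{23})
\]
equals $\theta_x(C_2)>0$ on triple components, and it vanishes on all others.

By Lemma~\ref{lem:theta}, the sum of this quantity over the two halves of a node $i$, divided by $m_i$, does not depend on $i$. This proves the first claim for class $1$. Next, $\theta_x(S_{23})-\theta_x(C_3)$ is positive exactly on the components that meet $2$ but not $3$, and is zero elsewhere. The same argument proves the second claim for class $1$. The other classes are symmetric, and the last claim follows.
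\end{proof}

\begin{prop}\label{prop:surface}
Suppose there is a triple component and $\{1,2\}$ is pure. Then $S=S_{12}$ is a covering construction with base of type $(0,5)$. At $y$ the base is a chain of three spheres. The components over the middle sphere are the triple components, and they are mapped by $f$.
\end{prop}

\begin{proof}
It suffices to treat one factor of $S$. Its degeneration at $y$ contains a component meeting both classes, hence a triple component.

\emph{Step 1: collisions of zeros.} On a triple component, the zeros of $q(a)$ that move with $a$ form one fiber of $f$. For one value of $a_1:a_2$ they collide with the fiber over $1$. Choose $a$ to be such a value for some triple component, and plumb $q(a)$ to a differential $q$ on a generic surface $X$ of the polydisc.

Now vary $a$ slightly. By purity and Lemma~\ref{lem:triple}, the only singularities of $q$ that split are marked points. At such a point, with $f$-index $e$, the order drops from $2e-2$ to $e-2$. The short saddle connections that appear are horizontal, and their lengths are proportional to one linear function of $a$.

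These differentials lie in no proper analytic subset of $QS$, and the largest stratum is connected near $q$. So the same description holds for all generic elements of $QS$ near $q$. Only marked points split, and the short periods are constant real multiples of one another.

\emph{Step 2: the monodromy.} Choose a generic $q_\infty\in Q_XS$, and put $h=q/q_\infty$ and $q_\lambda=(h-\lambda)q_\infty$. On the sheets $e$ of $h$, write $\sqrt{q_\infty}=\pm s_e(z)\,dz$.

At an unmarked point of $h^{-1}(0)$ nothing splits. So $h$ is unramified there, and $s_e$ is holomorphic. At the marked points of $h^{-1}(0)$, the transforms \eqref{eq:abel} of the $s_e$ are short periods. So these $s_e$ are real multiples of a single germ $\beta$. At a marked point that splits, $q_\infty$ has order $e-2$ and $h$ has ramification index $e$, so $\beta$ has leading exponent $-1/2$. Thus the monodromy about $0$ sends $\beta$ to $-\beta$ and fixes every $s_e$ that is not a multiple of $\beta$.

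The monodromy group is finite, and it permutes the pairs $\pm s_e$ transitively. Choose an invariant Hermitian product on their span, and normalize $\beta$ to be one of the $s_e$. All the $s_e$ have the same norm, so each is either $\pm\beta$ or orthogonal to $\beta$. By transitivity, any two of them are equal up to sign or orthogonal.

Let $X_0$ be the Riemann surface of the algebraic function $s^2$. Then $h$ and all the $q_\lambda$ descend along a map $\pi:X\to X_0$. The germs $s_e$ on the different sheets of $X_0$ are linearly independent.

\emph{Step 3: the base.} Let $P_0$ be the set of poles of a generic $q_\lambda$ on $X_0$. Differentials in $Q(X_0,P_0)$ pull back to $Q(X)$. Suppose $\dim Q(X_0,P_0)>2$. Then some $w\ne0$ in this space has a pullback that annihilates $T_XS$. Pairing it with $\bar q_\lambda/|q_\lambda|$ gives
\[
\int_\C G(z)\,\frac{\overline{z-\lambda}}{|z-\lambda|}\,dA(z)=0\quad\text{for all }\lambda,
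\qquad G=\sum_e\frac w{q_\infty}(e)\,|s_e|^2\in L^1(\C).
\]
The Fourier transform of $\bar z/|z|$ has no zeros away from the origin, so $G=0$ \cite[\S2.3]{Jia}. The $\bar s_e$ are linearly independent over holomorphic functions, so $w=0$. This is a contradiction.

Hence $Q_XS=\pi^*Q(X_0,P_0)$, and the base has type $(0,5)$ or $(1,2)$. In type $(1,2)$, both $h$ and $q_\infty$ would be invariant under the hyperelliptic involution, contrary to the definition of $X_0$. So $X_0$ is the $z$-sphere and $P_0=\{z_1,\dots,z_5\}$.

The periods of $q_\lambda$ on $X$ span at most four dimensions of functions of $\lambda$. The periods coming from the base already span four, because the monodromy on the homology of $y^2=(z-\lambda)\prod(z-z_j)$ is irreducible. These periods are holomorphic away from $P_0$. A marked point or ramification point of $\pi$ over $z_0\notin P_0$ would give a further period \eqref{eq:abel}, branched at $\lambda=z_0$. So there is no such point. The unramified preimages of $P_0$ are poles, hence marked.

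Thus $\pi$ defines a covering construction with the same \TM\ discs through $X$ as $S$. The two therefore coincide. At $y$, the differentials $q_1$ and $q_2$ are pulled back from the base, which gives the last assertion.
\end{proof}

\section{A covering construction through one corner}\label{sec:model}

\begin{prop}\label{prop:model}
There are a corner $y\in B$ and a $d$-dimensional covering construction $N'\subset\M_{g,n}$ with a corner that has the same framed curve as $y$.
\end{prop}

We first find a suitable boundary divisor.

\begin{lemma}\label{lem:full}
There is a $(d-1)$-dimensional stratum $D\subset B$, with persistent class $\gamma$, such that:
\begin{enumerate}[(a)]
\item $D$ is simple and is a covering construction $\pi$.
\item The half-nodes of $\gamma$ on moving components make up the full fiber of $\pi$ over a marked point $p$, or the full fibers over two marked points $p,p'$.
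\item At some corner $y$ of $D$, the point $p$ lies on a component $\Pi$ of the base with two distinct nodes $1,2$. The components meeting the classes $1,2,\gamma$ are exactly those over $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any corner. Its adjacency graph is connected, because the stable curve is. Choose a class $\gamma$ whose removal leaves the graph connected. The divisor $D$ on which $\gamma$ persists is then simple, and some half-node $x$ of $\gamma$ lies on a moving component.

\emph{The case $d\ge4$.} By (T4), $D$ is a covering construction. Let $p$ be any marked point under a half-node of $\gamma$. Choose a maximally degenerate base in which $p$ lies on a component $\Pi$ with distinct nodes $1,2$, and in which the other component at node $1$ is not terminal and does not contain node $2$. This is possible because the base has dimension at least three. In genus zero, let node $1$ cut off three marked points. In genus one, use a cycle of spheres. In higher genus, let node $1$ cut off a torus.

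At a corner over this base, every node of class $1$ has a half-node on a component that does not meet class $2$. By Lemma~\ref{lem:pure}, the pair $\{1,2\}$ is pure. So all components over $\Pi$ are triple. On them $\pi$ agrees with $f$, since $q_1$ and $q_2$ are pullbacks. Lemma~\ref{lem:triple} now shows that the whole fiber over $p$ belongs to $\gamma$. Together with Corollary~\ref{cor:two}, this proves (b) and (c).

\emph{The case $d=3$.} We first find a corner with a triple component. In the factor containing $x$, the divisor $H_x$ gives a three-dimensional invariant subvariety, which has rank one. By \cite[\S8]{W15}, it contains a horizontally periodic surface whose twist space has dimension two. By (T3), the horizontal cylinders of this surface form more than one class. So stretching them leads to a corner of $D$, and the surface is plumbed from some $q(a)$. This $q(a)$ vanishes at $x$ to more than the generic order. That is impossible on a component meeting only one of the two classes of $D$. So $x$ lies on a triple component.

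By Lemma~\ref{lem:pure} and Proposition~\ref{prop:surface}, after renaming the classes we may assume that $D=S_{12}$ is a covering construction over $(0,5)$, with $\gamma=3$. For each marked point $p$ under a half-node of $\gamma$, choose a corner of $D$ at which $p$ lies on the middle sphere. If $\{1,2\}$ is pure at each of these corners, we conclude as before.

Otherwise, take such a corner at which $\{1,2\}$ is not pure. There $\{1,3\}$ is pure. We claim that $S_{13}$, with $\gamma=2$, has the required properties. Proposition~\ref{prop:surface} gives (a) and (c), and it shows that the fiber over the middle marked point is full.

By Lemma~\ref{lem:pure}, each node of class $2$ has a half-node $x$ on a triple component, and a half-node $x'$ on a component meeting only the classes $1$ and $2$. For the cover $S_{12}$, both lie over the middle sphere. So the node comes from a contracted sphere, and $q_1$ has the same order at $x$ and $x'$ by Lemma~\ref{lem:cover}(a). Hence $x$ and $x'$ have the same ramification index for the cover $S_{13}$. By Corollary~\ref{cor:two}, all the $x'$ lie over one marked point. Their indices add up to the degree, so they fill its fiber.
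\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Take $D,\gamma,y,\Pi$ as in Lemma~\ref{lem:full}. Let $\pi:\hat X\to X_0$ be the admissible cover of $D$ at $y$. The framings of the classes other than $\gamma$ come from smoothings \eqref{eq:adm} of $\pi$.

By Lemma~\ref{lem:pure}, after exchanging $1$ and $2$ we may assume that $\{1,\gamma\}$ is pure. Then $S_{1\gamma}$ is a covering construction. Let $\pi'$ be its admissible cover at $y$, and let $\Pi'$ be the terminal component of its base at the node $\gamma$. By Lemma~\ref{lem:triple}, we may identify its middle sphere with $\Pi$ so that $\pi'=\pi$ on the triple components. The framing of $\gamma$ comes from a smoothing \eqref{eq:adm} of $\pi'$.

It suffices to build one admissible cover, with stable model $X_y$ and with $d$ base nodes, that agrees with $\pi'$ around $\gamma$ and with $\pi$ around the other nodes. The roots of unity in \eqref{eq:adm} can then be chosen to reproduce all the framings.

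\emph{One marked point.} Suppose only $p$ occurs in Lemma~\ref{lem:full}(b). The components over $\Pi'$ are the components that are constant on $D$, together with contracted spheres. Attach $\Pi'$ to $X_0$ at $p$, and attach these components to $\hat X$ as in $\pi'$. This is the required cover.

\emph{Two marked points.} Now each node of $\gamma$ has a half-node $x$ over $p$ and a half-node $x'$ over $p'$. The ratio of their indices is constant and both fibers are full, so the indices are equal. Gluing $p$ to $p'$ thus gives an admissible cover with stable model $X_y$. We must compare it with $\pi'$.

Let $\Pi''\ne\Pi$ be the component of $X_0$ containing $p'$. Since $\{1,\gamma\}$ is pure, the components $Y$ over $\Pi''$ are exactly the components that $\pi'$ maps to $\Pi'$. Let $b$ be the first node on a shortest path from $\Pi''$ to $\Pi$. Its other end is not terminal. So every node of class $b$ has one half-node over $\Pi''$ and one elsewhere. Apply Corollary~\ref{cor:two} to $S_{1\gamma}$ and the class $b$. It shows that $\pi'$ sends all the half-nodes of $b$ on the components $Y$ to the same marked point of $\Pi'$.

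Identify both $\Pi'$ and $\Pi''$ with $(\mathbb P^1;0,1,\infty)$, so that $\gamma$ lies over $\infty$ and $b$ lies over $0$. On each $Y$, pull back $-dz^2/(z(z-1))$ by $\pi$ and by $\pi'$. The two pullbacks are Strebel differentials with the same circumferences, so they are equal. Integrating their square root from a half-node of $b$ shows that $\pi=\pi'$ on $Y$. So the glued cover agrees with $\pi'$ on both sides of $\gamma$.
\end{proof}

\section{From one corner to the whole subvariety}\label{sec:rigid}

Let $N'$ be given by Proposition~\ref{prop:model}, and let $\N'$ be its normalized closure. Form the fiber product of $B$ and $\N'$ over $\Mb_{g,n}$, which is compact. Let $R$ be the union of those $(d-1)$-dimensional irreducible components along which the two framed curves generically agree.

Suppose the framed curves of $y$ and $y'$ agree. Then $\N_y$ and $\N'_{y'}$ map to the same manifold $W$, and $\N'_{y'}$ is a submanifold of it. Call a class $b$ \emph{matched} if $D_b\subset\N_y$ maps into $\N'_{y'}$.

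\begin{lemma}\label{lem:match}
$R$ is nonempty. At every point of $R$, the framed curves agree and every class is matched.
\end{lemma}

\begin{proof}
First suppose $y$ and $y'$ are corners with the same framed curve. Fix a class $b$. By Lemma~\ref{lem:unique}, $D_b$ and the corresponding divisor $D_b'$ of $\N'_{y'}$ have the same image in $K$. This gives a $(d-1)$-dimensional component of the fiber product through $(y,y')$. On its normalization, the two framings of $b$ differ by a holomorphic map to an algebraic torus. This map is constant by compactness, and it is trivial at $(y,y')$. So $b$ is matched and $(y,y')\in R$. In particular $R$ is nonempty.

Now let $(y,y')$ be any point of $R$. A local branch of $R$ maps onto divisors $D_b\subset\N_y$ and $D'_b\subset\N'_{y'}$, since these germs are irreducible. The two divisors have the same image in $K$. That image determines the other classes and their weights. The framings agree generically, so the images in $W$ agree too. Hence the framed curves of $y$ and $y'$ agree, and $b$ is matched. Near $(y,y')$, the space $R$ is the union of the matched divisors.

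An unmatched divisor stays unmatched at its nearby points, by irreducibility and the identity theorem. So the set of points of $R$ with an unmatched class is locally the union of the sets $D_b\cap D_{b'}$, with $b$ matched and $b'$ unmatched. It is thus a compact analytic set, and each of its components maps onto the closure of a stratum of $B$. If it were nonempty, it would contain a point over a corner, by Lemma~\ref{lem:strata}. This contradicts the first paragraph.
\end{proof}

Let $(g_0,n_0)$ be the type of the base of $N'$, and let $\delta$ be the total boundary class of $\Mb_{g_0,n_0}$.

\begin{lemma}\label{lem:positive}
Let $\Delta$ be a boundary divisor of $\Mb_{g_0,n_0}$. Through a general point of $\Delta$ there is a complete curve $C\subset\Delta$ with $\delta\cdot C>0$.
\end{lemma}

\begin{proof}
Up to a finite cover, $\Delta$ is either a space $\Mb_{h,m}$ glued at its points $1$ and $2$, or a product with a factor $\Mb_{h,m}$ glued at its point $1$. In both cases we may assume $k=3h-3+m\geq1$. The class $\delta$ restricts on $\Mb_{h,m}$ to $\delta-\psi_1-\psi_2$ in the first case, and to $\delta-\psi_1$ in the second.

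By \cite{Kon} and the string equation, $v=\int\psi_1^k=1/(24^hh!)$. The dilaton equation and restriction to the boundary give
\[
\int\psi_1^{k-1}\psi_2=(2h-3+m)\,v,\qquad
\int\psi_1^{k-1}\delta=\Bigl(12h+\tbinom{m-1}2\Bigr)v .
\]
In the second formula, the term $12h\,v$ comes from the nonseparating divisor. The remaining terms come from spheres carrying two marked points other than $1$. The degrees of the two restricted classes against $\psi_1^{k-1}$ are therefore
\[
\Bigl(10h+\tbinom{m-2}2\Bigr)v\qquad\text{and}\qquad\Bigl(12h+\tbinom{m-1}2-1\Bigr)v .
\]
Both are positive when $k\ge1$. Since $\psi_1$ is nef, we can perturb it to an ample class and take complete intersection curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{thm:BDR}, (T4) and Lemma~\ref{lem:cover}. The implication $(2)\Rightarrow(3)$ is immediate. Assume (3). We show that $N=N'$.

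By \cite{Ro,EK}, the stabilizer of a lift of $N'$ acts on the \TM\ space of the base by mapping classes. So $\N'$ maps finitely onto the quotient of $\Mb_{g_0,n_0}$ by permutations of the marked points. Let $E$ be a Cartier multiple of the pullback of $\delta$. Locally $E$ is defined by a monomial $\varepsilon=\prod_b\tau_b^{k_b}$ with all $k_b>0$, which we regard as a function on $W$.

At $(y,y')\in R$, let $\xi=(\xi_1,\xi_2,\dots)$ be local equations for the submanifold $\N'_{y'}\subset W$. Pull $\xi$ and $\varepsilon$ back to $\N_y$. If $\xi$ vanishes identically for some $(y,y')$, then $N=N'$. Suppose this never happens. For each irreducible component $D$ of $R$, put
\[
\sigma_D=\operatorname{ord}_D\xi\,/\operatorname{ord}_D\varepsilon .
\]
This is a positive rational number. Choose $D$ so that $\sigma=\sigma_D$ is minimal, and choose an integer $M>0$ with $M\sigma$ integral.

By Lemma~\ref{lem:match}, at every point of $D$ all boundary divisors of $\N_y$ belong to $R$. So any monomial of degree $M$ in the $\xi_j$, divided by $\varepsilon^{M\sigma}$, has nonnegative order along each of them. By normality it is holomorphic. Some such quotient does not vanish identically on $D$.

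The $\xi_j$ give a frame of the conormal bundle of $\N'_{y'}$ in $W$, which is $\nu^\vee$ by Lemma~\ref{lem:cover}(b). Restricting the quotients to $D$ therefore defines a nonzero map of vector bundles
\[
\operatorname{Sym}^M\nu^\vee\big|_D\longrightarrow\mathcal O(-M\sigma E)\big|_D .
\]
The source is nef by Lemma~\ref{lem:cover}(c). So $E\cdot C\le0$ for every complete curve $C$ through a general point of $D$. But $D$ maps finitely onto a boundary divisor of the base, so Lemma~\ref{lem:positive} provides such a curve with $E\cdot C>0$. This contradiction shows that $N=N'$. Hence $N$ is totally geodesic.
\end{proof}

\end{document}
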